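\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}

\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\st}{\mathsf{st}}
\DeclareMathOperator{\rel}{\mathsf{rel}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\prob}{\textsc{$\Hh$-hitting Immersions}}

\title{Linear kernel for immersion hitting in tournaments\\ and semi-complete digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
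\noindent Let $\Hh$ be a finite family of simple digraphs. We study the problem of deciding whether all immersions of members of $\Hh$ in a given tournament, or semi-complete digraph, can be destroyed by removing at most $k$ arcs. We show that this problem has a kernel with $\Oh(k)$ vertices for every~$\Hh$. The previous bound, due to Bo\.zyk and Pilipczuk, was for tournaments and one excluded digraph, and was a polynomial whose degree depends on that digraph. Our result answers their question whether this dependence can be avoided.
\end{abstract}

\section{Introduction}

A \emph{kernel} for a parameterized problem is a polynomial-time algorithm that shrinks every instance to an equivalent one, of size bounded in terms of the parameter $k$. For problems defined by a family of excluded structures, there is an important difference between bounds of the form $k^c$ and of the form $c\cdot k^d$, where $c$ depends on the family and $d$ does not. Kernels of the second kind are called \emph{uniform}.

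In undirected graphs, the main tool for such problems is \emph{protrusion replacement}, due to Bodlaender et al.~\cite{Meta}: a large but simple part of the graph with a small boundary is exchanged for a smaller part that behaves in the same way. Fomin et al.~\cite{FLMS} used it to obtain polynomial kernels for hitting minors by vertex deletions, provided one of the excluded graphs is planar. These kernels cannot all be made uniform unless $\mathsf{NP}\subseteq\mathsf{coNP}/\mathrm{poly}$~\cite{GJLS}. For hitting immersions by edge deletions, in contrast, Giannopoulou et al.~\cite{GPRTW} found a linear kernel whenever all excluded graphs are connected and one of them is planar and subcubic. Connectivity is a common assumption in such results, because it limits how much an optimal solution spends inside one protrusion. Sharma and W\l{}odarczyk~\cite{SW} recently removed it from the linear kernels for hitting minors in sparse graph classes.

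Among digraphs, a comparable structure theory is available for \emph{semi-complete} digraphs, in which every two vertices are joined by at least one arc, and in particular for \emph{tournaments}, in which they are joined by exactly one. Chudnovsky, Fradkin, and Seymour~\cite{CFS} proved that in this setting excluding an immersion bounds the cutwidth. Fomin and Pilipczuk~\cite{FoPi,Pi} developed the algorithmic side of the theory by means of outdegree orderings, and Erd\H{o}s--P\'osa theorems were proved in~\cite{Raymond,BoPiEP}.

Bo\.zyk and Pilipczuk~\cite{BoPi} brought protrusions to tournaments. For every simple digraph $H$ without isolated vertices, they gave a kernel with $c\cdot k^c$ vertices for hitting the immersions of $H$ with $k$ arcs, where $c$ depends on $H$. They asked whether a uniform kernel exists. We are not aware of any later improvement of their bound. A linear number of vertices was known to suffice for \textsc{Feedback Arc Set in Tournaments}, by a theorem of Bessy et al.~\cite{Bessy}.

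\subparagraph*{Our contribution.}
For a finite nonempty family $\Hh$ of simple digraphs, we consider the following problem.

\begin{center}
\fbox{\parbox{0.93\textwidth}{\prob\\[2pt]
\textbf{Input:} A semi-complete digraph $T$ and an integer $k\geq 1$.\\
\textbf{Parameter:} $k$\\
\textbf{Output:} Can one remove at most $k$ arcs from $T$ so that no member of $\Hh$ is immersed in the resulting digraph?}}
\end{center}

We show that the exponent in the bound of~\cite{BoPi} can be lowered to $1$, with no assumption on~$\Hh$.

\begin{theorem}\label{thm:main}
For every finite nonempty family $\Hh$ of simple digraphs there are a constant $c_\Hh$ and a polynomial-time algorithm that turns every instance $(T,k)$ of \prob{} into an equivalent instance $(T',k)$ with $|T'|\leq c_\Hh\cdot k$. If $T$ is a tournament, then so is $T'$. Moreover, $T'$ comes with a vertex ordering that has $\Oh(k)$ backward arcs, so it can be encoded with $\Oh(k\log k)$ bits.
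\end{theorem}

The constant $c_\Hh$ is large, but it is computable from $\Hh$. The proof has four steps.
\begin{itemize}
\item In a yes-instance, the outdegree ordering has constant width once $\Oh(k)$ exceptional arcs are ignored (Section~\ref{sec:layouts}).
\item All but $\Oh(k)$ vertices are \emph{light}, meaning that endpoints of exceptional arcs are sparse around them at every scale. An optimal solution removes no long forward arc that passes a light vertex (Section~\ref{sec:locality}).
\item We mark $\Oh(k)$ vertices so that an optimal solution has only a constant number of arcs inside any unmarked interval (Section~\ref{sec:finding}).
\item An unmarked interval of sufficiently large constant length has two prefixes that behave in the same way. We replace the longer one with the shorter one (Section~\ref{sec:replacing}).
\end{itemize}

The third step is where the exponent is saved. When the excluded digraphs are not strongly connected, a solution may destroy all copies of some strong component in one part of the ordering and ignore them in another. So even an interval containing no member of $\Hh$ may hold much of the solution. In~\cite{BoPi} this is overcome by Simon factorization, which finds $\Theta(k)$ consecutive intervals of the same idempotent type, but only within an interval of length $k^c$. We use instead the fact that a solution, read from left to right, passes through a bounded number of phases. An optimal solution spends much in a phase only if prolonging the earlier phases would be expensive too. This allows us to mark the places where it can spend in a bounded number of rounds, each of which enlarges the marked set by a constant factor.

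Several ideas come from earlier work. From~\cite{BoPi} we take the use of intervals as protrusions, rerouting along two-arc paths, and the inclusion of a few first and last vertices of an interval in its boundary. The first step builds on the degree arguments of~\cite{Pi,FoPi}. Cutting an ordering greedily after each copy of a digraph is an idea used in~\cite{Raymond,BoPiEP}. The goal of the third step is the same as that of the dichotomy property of~\cite{SW}, which treats the components of an undirected graph; the additional difficulty here is that strong components have to appear in a prescribed order.

\section{Preliminaries}\label{sec:prelims}

We write $[n]=\{1,\ldots,n\}$, and $[a,b]$, $(a,b]$ denote intervals of integers. For a function $\mu$ and a set $J$ we put $\mu(J)=\sum_{v\in J}\mu(v)$. Digraphs have no loops. They are \emph{simple}, that is, have no parallel arcs, unless we call them multidigraphs; two opposite arcs are allowed. The number of vertices of $D$ is $|D|$, and its arc set is $A(D)$. For a set of arcs $F$, we let $\deg_F(v)$ be the number of arcs of $F$ incident with $v$.

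We fix the family $\Hh$ and an integer $h\geq 2$ such that every member of $\Hh$ has at most $h$ vertices and at most $h$ arcs. A \emph{constant} is a number that depends only on $\Hh$.

\subparagraph*{Orderings.}
Once the vertices of a digraph $D$ are ordered, we identify them with $1,\ldots,n$, and we write $D[a,b]$ and $D(a,b]$ for the subdigraphs induced by intervals. An arc $(u,v)$ is \emph{forward} if $u<v$, and \emph{backward} otherwise. A forward arc $(u,v)$ has \emph{span} $[u,v]$ and \emph{length} $v-u$. An arc \emph{crosses the cut at $a$} if exactly one of its endpoints is at most $a$. A backward arc $(u,v)$ \emph{jumps over} a set $W$ if $v<w<u$ for all $w\in W$.

We will use twice the standard covering argument behind the Hardy--Littlewood maximal inequality.

\begin{lemma}\label{lem:cover}
Let $\alpha,\beta\colon[n]\to\mathbb{R}_{\geq0}$, and let $U$ be the union of all intervals $J\subseteq[n]$ with $\alpha(J)\leq\beta(J)$. Then $\alpha(U)\leq2\beta([n])$.
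\end{lemma}
\begin{proof}
Take a minimal family of such intervals with union $U$. Among three intervals with a common point, one is contained in the union of the other two. Hence every point lies in at most two members of the family, and it remains to sum their inequalities.
\end{proof}

\subparagraph*{Immersions.}
A \emph{model} of a multidigraph $G$ in a multidigraph $D$ maps the vertices of $G$ injectively to vertices of $D$, called \emph{branch vertices}, and the arcs of $G$ to pairwise arc-disjoint directed paths with the corresponding ends. The paths may pass through branch vertices. If a model exists, then $G$ is \emph{immersed} in $D$. To construct a model it suffices to find arc-disjoint walks, since these can be shortened to paths. In particular, the immersion relation is transitive.

A digraph is \emph{$\Hh$-free} if no member of $\Hh$ is immersed in it. A \emph{solution} in $T$ is a set $F\subseteq A(T)$ such that $T-F$ is $\Hh$-free, and it is \emph{optimal} if it has minimum size. The following is the only external result that we need.

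\begin{theorem}[\cite{Pi,FoPi}]\label{thm:test}
For every fixed digraph $G$, one can decide in polynomial time whether $G$ is immersed in a given semi-complete digraph.
\end{theorem}

\subparagraph*{Profiles.}
Let $\Pp$ be the set of all induced subdigraphs of members of $\Hh$, including the empty one, and let $p=|\Pp|$. Let $\Cc\subseteq\Pp$ consist of those that are strongly connected and have at least two vertices. The \emph{profile} $\pi(D)$ is the set of members of $\Pp$ immersed in $D$. Thus $D$ is $\Hh$-free if and only if $\pi(D)\cap\Hh=\emptyset$.

Let $D_1\Rightarrow D_2$ be the disjoint union of $D_1$ and $D_2$ together with all arcs from $D_1$ to $D_2$. A digraph $G\in\Pp$ is immersed in $D_1\Rightarrow D_2$ if and only if $V(G)$ has a partition $(X_1,X_2)$ with no arc from $X_2$ to $X_1$ such that $G[X_i]\in\pi(D_i)$ for $i=1,2$. Indeed, no path leads from $D_2$ to $D_1$, so a path with both ends in $D_i$ stays in $D_i$. Conversely, as $G$ is simple, its arcs from $X_1$ to $X_2$ can be mapped to single arcs. Therefore
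\[\pi(D_1)\cdot\pi(D_2):=\pi(D_1\Rightarrow D_2)\]
is a well-defined associative product of profiles. It is monotone under inclusion in both arguments, and a product contains each of its factors.

Let $\theta$ be the set of acyclic members of $\Pp$. This is the profile of every transitive tournament with at least $h$ vertices. A \emph{state} is a profile of the form $\pi(D)\cdot\theta$. A digraph $C\in\Cc$ is \emph{critical} for a state $\rho$ if $\rho\cdot\pi(C)\neq\rho$.

\begin{lemma}\label{lem:critical}
For a state $\rho$ and a digraph $E$, we have $\rho\cdot\pi(E)=\rho$ if and only if no digraph critical for $\rho$ is immersed in $E$.
\end{lemma}
\begin{proof}
If a critical $C$ is immersed in $E$, then $\rho\cdot\pi(E)\supseteq\rho\cdot\pi(C)\supsetneq\rho$. Suppose that none is, and let $G\in\rho\cdot\pi(E)$, as witnessed by a partition $(X_1,X_2)$. Let $C_1,\ldots,C_j$ be the strong components of $G[X_2]$ in a topological order. Then $G\in\rho\cdot\pi(C_1)\cdots\pi(C_j)$, so it suffices to see that $\rho\cdot\pi(C_i)=\rho$ for each $i$. If $C_i$ is a single vertex, this follows from $\theta\cdot\pi(C_i)=\theta$. Otherwise $C_i$ belongs to $\Cc$ and is immersed in $E$, so it is not critical.
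\end{proof}

\subparagraph*{Rerouting.}
In a model of a member of $\Pp$, every vertex is the tail of at most $h$ used arcs and the head of at most $h$ used arcs. This gives two simple ways of rerouting.

A \emph{relay} for an ordered pair $(u,v)$ of distinct vertices is a vertex $z$ such that $(u,z)$ and $(z,v)$ are arcs. The pair is \emph{robust} if it has at least $2h$ relays.

\begin{lemma}\label{lem:robust}
Let $D^+$ be a multidigraph obtained from $D$ by adding any number of arcs $(u,v)$, possibly parallel, such that $(u,v)$ is robust in $D$. Then $\pi(D^+)=\pi(D)$.
\end{lemma}
\begin{proof}
Add the arcs one at a time. A model using the new arc $(u,v)$ uses at most $h-1$ other arcs leaving $u$ and at most $h-1$ other arcs entering $v$. So for some relay $z$ both $(u,z)$ and $(z,v)$ are unused, and they can replace the new arc.
\end{proof}

\begin{corollary}\label{cor:loop}
An $\Hh$-free digraph does not contain a set $W$ of $h$ vertices and $h$ distinct arcs $(b_1,a_1),\ldots,(b_h,a_h)$ such that $(a_i,w)$ and $(w,b_i)$ are robust for all $i\in[h]$ and $w\in W$.
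\end{corollary}
\begin{proof}
Otherwise, place the vertices of any $H\in\Hh$ in $W$. Route its $i$-th arc $(w,w')$ as $w\to b_i\to a_i\to w'$, using newly added arcs $(w,b_i)$ and $(a_i,w')$. This contradicts Lemma~\ref{lem:robust}.
\end{proof}

\begin{lemma}\label{lem:clone}
Let $v$ be a vertex of $D$ and let $W$ be a set of $3h^2$ other vertices. Suppose that every in-neighbor of $v$ is an in-neighbor of all vertices of $W$, and likewise for out-neighbors. Then $\pi(D)=\pi(D-v)$.
\end{lemma}
\begin{proof}
Consider a model in $D$ of a member of $\Pp$. Discard $w\in W$ if it is a branch vertex, or if for some $z$ the model uses both $(z,v)$ and $(z,w)$, or both $(v,z)$ and $(w,z)$. At most $h+2h^2<3h^2$ vertices are discarded. Substituting a remaining vertex for $v$ gives arc-disjoint walks, and hence a model, in $D-v$.
\end{proof}

\section{Layouts}\label{sec:layouts}

A yes-instance may have cutwidth of order $k$. In this section we show that $\Oh(k)$ arcs are responsible for all large cuts simultaneously.

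\begin{definition}
A \emph{layout} of a semi-complete digraph is a vertex ordering together with a set $B$ of backward arcs. The arcs of $B$ are \emph{exceptional}, and the other backward arcs are \emph{ordinary}. The \emph{width} of the layout is the largest number of ordinary arcs crossing one cut.
\end{definition}

We start with a property of outdegree orderings that holds in every tournament.

\begin{lemma}\label{lem:degree}
Order a tournament by nonincreasing outdegrees, and let $s\geq0$ be an integer. Then every vertex belongs to at most $4s+6$ pairs $u<v$ such that $(u,v)$ has at most $s$ relays.
\end{lemma}
\begin{proof}
Let $\rel(u,v)$ be the number of relays for $(u,v)$. The outdegree of $u$ minus that of $v$ equals $\rel(u,v)-\rel(v,u)\pm1$. So a pair as in the statement has at most $s+1$ relays in either direction.

Fix a vertex $x$, and let $Y$ be the set of its out-neighbors that form such a pair with $x$. For $y\in Y$, every in-neighbor of $y$ in $Y$ is a relay for $(x,y)$. Hence the tournament induced by $Y$ has all indegrees at most $s+1$, which gives $|Y|\leq2s+3$. The in-neighbors of $x$ are treated symmetrically.
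\end{proof}

\begin{lemma}\label{lem:layout}
There are constants $c_0,c_1$ and a polynomial-time algorithm that, given $(T,k)$, either correctly reports a no-instance, or finds a layout of $T$ of width at most $c_0$ with at most $c_1k$ exceptional arcs.
\end{lemma}
\begin{proof}
Choose a spanning tournament $T_0$ of $T$, and order the vertices by nonincreasing outdegrees in $T_0$. Suppose that $F$ is a solution with $|F|\leq k$, and let $D=T-F$. We first show that a suitable set of exceptional arcs exists. For an integer $s\geq 0$, put
\[V_s=\{v:\deg_F(v)\leq s\}\qquad\text{and}\qquad g_s=2h(8s+8h+2)+h.\]

\begin{claim}\label{cl:jump}
Fewer than $h$ backward arcs of $D[V_s]$ jump over any given set of $g_s$ vertices of $V_s$.
\end{claim}
\begin{proof}[Proof of the claim]
Call a pair $u<v$ of vertices of $V_s$ \emph{weak} if $(u,v)$ is not robust in $D$. A weak pair has at most $2s+2h-1$ relays in $T_0$. By Lemma~\ref{lem:degree}, every vertex is in at most $8s+8h+2$ weak pairs. Suppose that $h$ arcs jump over the given set, and discard from it all vertices that form a weak pair with an endpoint of one of these arcs. At least $h$ vertices remain, contradicting Corollary~\ref{cor:loop}.
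\end{proof}

Every vertex is the head of fewer than $g_s+h$ backward arcs of $D[V_s]$. Otherwise, the $h$ of them with the largest tails would jump over $g_s$ tails of the others. By symmetry, every vertex is incident with fewer than $2(g_s+h)$ backward arcs of $D[V_s]$.

Let $B^\star$ be the set of backward arcs of $T$ with an endpoint outside $V_0$. Charge each arc of $B^\star\setminus F$ to an endpoint with the larger value of $\deg_F$. A vertex $v$ with $\deg_F(v)=s\geq1$ is charged only for arcs of $D[V_s]$, hence at most $2(g_s+h)\leq2s(g_1+h)$ times. Since $\sum_v\deg_F(v)\leq2k$, we get
\[|B^\star|\leq(4g_1+4h+1)k.\]

All backward arcs outside $B^\star$ belong to $D[V_0]$. Consider those that cross a fixed cut. Let $X$ consist of the last $g_0$ vertices of $V_0$ before the cut, and $Y$ of the first $g_0$ after it, taking all of them if there are fewer. If an arc has its head outside $X$, then $|X|=g_0$ and the arc jumps over $X$. By Claim~\ref{cl:jump}, there are fewer than $h$ such arcs, and likewise fewer than $h$ with the tail outside $Y$. So at most $c^\star:=g_0^2+2h$ backward arcs outside $B^\star$ cross the cut.

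The algorithm starts with $B=\emptyset$. While some cut is crossed by at least $2c^\star$ backward arcs outside $B$, it adds $2c^\star$ of them to $B$. The resulting layout has width at most $c_0:=2c^\star$. If $F$ exists, then at least half of the arcs added in each step belong to $B^\star$, so $|B|\leq c_1k$ for $c_1:=2(4g_1+4h+1)$. If $|B|>c_1k$, we report a no-instance.
\end{proof}

\section{Locality of optimal solutions}\label{sec:locality}

Put $c=3c_0$; the factor $3$ leaves room for the replacement in Section~\ref{sec:replacing}. In this section, $(T,k)$ is an instance with $n$ vertices, equipped with a layout of width at most $c$ whose set of exceptional arcs is $B$.

The \emph{weight} of a vertex is $\mu(v)=\deg_B(v)$, increased by $k$ if $v\in\{1,n\}$. A vertex $x$ is \emph{$\eps$-light} if $\mu(J)\leq\eps|J|$ for every interval $J\subseteq[n]$ containing $x$. Note that every vertex is the head of at most $c$ ordinary arcs and the tail of at most $c$ of them.

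We will show that next to a light vertex, an optimal solution leaves a short interval through which everything on the left is well connected to everything on the right.

\begin{definition}
Let $D$ be a spanning subdigraph of $T$. An interval $N\subseteq[n]$ is a \emph{bridge} in $D$ if it contains a set $W$ of $h$ vertices with the following property. Whenever $a<b$, the vertex $a$ lies in $W$ or before $N$, and the vertex $b$ lies in $W$ or after $N$, the set $N$ contains at least $2h$ relays for $(a,b)$ in $D$.
\end{definition}

For $0\leq a\leq n$, we let $\st_D(a)=\pi(D[1,a])\cdot\theta$ be the \emph{state at $a$}.

\begin{lemma}\label{lem:bridge}
Let $F$ be an optimal solution, let $D=T-F$, and let $J=(a,b]$ be an interval containing a bridge in $D$.
\begin{enumerate}
\item[(i)] Fewer than $h$ arcs of $D$ jump over $J$.
\item[(ii)] For every $y\in[b,n]$ we have $\st_D(a)\cdot\pi(D(b,y])\subseteq\pi(D[1,y])$.
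\item[(iii)] Let $S\subseteq A(T[J])$ be such that no digraph critical for $\st_D(a)$ is immersed in $T[J]-B-S$. Then at most $|S|+\mu(J)+2c+h$ arcs of $F$ have an endpoint in $J$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from Corollary~\ref{cor:loop}. For (ii), the pairs from the definition of a bridge that lie in $[1,y]$ are robust in $D[1,y]$. Adding them as arcs creates the subdigraph $D[1,a]\Rightarrow Q\Rightarrow D(b,y]$, where $Q$ is a transitive tournament on $W$. Now apply Lemma~\ref{lem:robust}.

For (iii), remove from $F$ all arcs with an endpoint in $J$. Then add $S$, the exceptional arcs with an endpoint in $J$, the ordinary arcs crossing the cuts at $a$ and $b$, and the arcs of $D$ that jump over $J$. Call the result $F^\star$. By (i), at most $|S|+\mu(J)+2c+h$ arcs were added. With $E=T[J]-B-S$, the digraph $T-F^\star$ is contained in $D[1,a]\Rightarrow E\Rightarrow D(b,n]$. By Lemma~\ref{lem:critical} and (ii),
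\[\pi(T-F^\star)\subseteq\st_D(a)\cdot\pi(E)\cdot\pi(D(b,n])=\st_D(a)\cdot\pi(D(b,n])\subseteq\pi(D).\]
So $F^\star$ is a solution, and the bound follows from $|F|\leq|F^\star|$.
\end{proof}

\begin{lemma}\label{lem:local}
There are constants $\ell_0,R\in\mathbb{N}$ and $\eps_0\in(0,1)$ with the following property. If $F$ is an optimal solution with $|F|\leq k$, and $x$ is $\eps_0$-light, then
\begin{enumerate}
\item[(i)] $(x,x+R]$ is a bridge in $T-F$, and
\item[(ii)] every forward arc of $F$ whose span contains $x$ has length at most $\ell_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $M=4h+4$, $m=3h^2$, $\gamma=c(M+3)+1$, and
\[\ell_0=9\bigl(32\gamma m+(m+1)(2c+1)\bigr),\qquad R=M\ell_0,\qquad\eps_0=\frac1{(M+3)\ell_0}.\]
Let $D=T-F$. Call a forward arc of $F$ \emph{close} if its span meets $[x,x+M\lambda]$, where $\lambda$ is its length. Let $\ell$ be the maximum of $\ell_0$ and the lengths of all close arcs. Then
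\begin{equation}\label{eq:short}
\text{no forward arc of $F$ longer than $\ell$ has a span that meets $[x,x+M\ell]$.}
\end{equation}
It suffices to prove that $(x,x+M\ell]$ is a bridge and that $\ell=\ell_0$.

Let $t=\ell/\ell_0\geq1$ and $J=[x-\ell,x+(M+1)\ell]\cap[n]$. We have $|J|\leq(M+3)\ell$, so $\mu(J)\leq t$ because $x$ is light. Consequently, every vertex of $T$ is incident with at most $t+2c$ backward arcs that have an endpoint in $J$. The choice of $\ell_0$ also gives
\begin{equation}\label{eq:slack}
2t+4c+2h\leq\ell/2.
\end{equation}

\begin{claim}\label{cl:heavy}
If $\ell>\ell_0$, then there is a close arc of length $\ell$ whose span lies in $J$ and which has an endpoint $v^\star$ with $\deg_F(v^\star)\geq\ell/4$.
\end{claim}
\begin{proof}[Proof of the claim]
Let $(u,v)$ be a close arc of length $\ell$; its span lies in $J$ by definition. The pair $(u,v)$ is not robust in $D$, as otherwise $F\setminus\{(u,v)\}$ would be a solution by Lemma~\ref{lem:robust}. So at least $\ell-2h$ vertices strictly between $u$ and $v$ are not relays for it. Since $T$ is semi-complete, each of them is joined to $u$ or $v$ by an arc of $F$ or by a backward arc. Hence $\deg_F(u)+\deg_F(v)\geq\ell-2h-2(t+2c)\geq\ell/2$, by~\eqref{eq:slack}.
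\end{proof}

\begin{claim}\label{cl:bridge}
The interval $N=(x,x+M\ell]$ is a bridge in $D$.
\end{claim}
\begin{proof}[Proof of the claim]
Claim~\ref{cl:heavy} implies $\ell\leq\max(\ell_0,4k)\leq\ell_0k$. As $\mu(n)\geq k$ and $x$ is light, we have $n-x+1\geq k/\eps_0\geq(M+3)\ell$. So $N\subseteq J\subseteq[n]$.

Let $W=\{x+4i\ell:i\in[h]\}$, and let $a<b$ be as in the definition of a bridge. Then $a\leq x+4i\ell$ and $b\geq x+4(i+1)\ell$ for some $0\leq i\leq h$. Consider the $2\ell-1$ vertices $z\in N$ with $x+(4i+1)\ell<z<x+(4i+3)\ell$. By~\eqref{eq:short}, neither $(a,z)$ nor $(z,b)$ belongs to $F$. At most $2(t+2c)$ of these vertices are joined to $a$ or $b$ by a backward arc. All the others are relays for $(a,b)$ in $D$, and by~\eqref{eq:slack} there are at least $2h$ of them.
\end{proof}

Apply Lemma~\ref{lem:bridge}(iii) to $J$, with $S$ being the set of all ordinary arcs of $T[J]$. This is allowed because $T[J]-B-S$ is acyclic. As $|S|\leq c|J|$, at most $c(M+3)\ell+t+2c+h\leq\gamma\ell$ arcs of $F$ have an endpoint in $J$. Therefore
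\begin{equation}\label{eq:average}
\sum_{w\in J}\deg_F(w)\leq2\gamma\ell.
\end{equation}

Suppose now that $\ell>\ell_0$, and take the arc and the vertex $v^\star$ from Claim~\ref{cl:heavy}. We improve $F$ by making $v^\star$ imitate some nearby vertices. Let $U$ consist of the $\lfloor\ell/8\rfloor$ vertices of the span of this arc that are nearest to $v^\star$, excluding $v^\star$ itself. Then $U\cup\{v^\star\}$ is an interval in $J$, and $|U|\geq\ell/16\geq m$. By~\eqref{eq:average}, there is a set $W'\subseteq U$ of $m$ vertices with $\sum_{w\in W'}\deg_F(w)\leq32\gamma m$.

Let $F_0$ consist of the arcs $(z,v^\star)$ of $T$ such that $(z,w)\notin A(D)$ for some $w\in W'$, and the arcs $(v^\star,z)$ of $T$ such that $(w,z)\notin A(D)$ for some $w\in W'$. By Lemma~\ref{lem:clone}, replacing the arcs of $F$ incident with $v^\star$ by $F_0$ gives a solution. Thus $|F_0|\geq\deg_F(v^\star)\geq\ell/4$.

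On the other hand, $F_0$ contains at most $t+2c$ backward arcs, and at most $\ell/8$ forward arcs with $z\in U$. For any other arc of $F_0$, the vertex $z$ lies on the same side of $W'$ as of $v^\star$. So $z$ is joined to some $w\in W'$ by an arc of $F$ or by a backward arc, and there are at most $32\gamma m+m(t+2c)$ such vertices $z$. In total,
\[|F_0|\leq\ell/8+32\gamma m+(m+1)(t+2c)\leq\ell/8+\ell_0t/9<\ell/4.\]
This contradiction shows that $\ell=\ell_0$.
\end{proof}

\section{Finding protrusions}\label{sec:finding}

From now on, $T$ has the layout given by Lemma~\ref{lem:layout}. Define the constants
\[\kappa=R+3+2cp+3c+h,\qquad K_i=1+i\kappa\quad(0\leq i\leq p),\qquad K=K_p.\]
We also use a constant $\eps\in(0,\eps_0/2]$, whose value will be chosen in Section~\ref{sec:replacing}. None of the constants defined so far depends on it.

\subparagraph*{Marking.}
Let $Z_0$ be the set of vertices that are not $\eps$-light. Vertices outside $Z_0$ have weight $0$, since weights are integers. If an interval $J\subseteq Z_0$ is nonempty and is immediately preceded by a vertex outside $Z_0$, then $\mu(J)\leq\eps(|J|+1)\leq|J|$. Summing over maximal such intervals, we get
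\begin{equation}\label{eq:weight}
\mu((z,x])\leq|Z_0\cap(z,x]|\qquad\text{for all vertices $z\leq x$ with $z\notin Z_0$.}
\end{equation}

For each $C\in\Cc$ we cut the ordering greedily. Put $u_0=0$, and as long as possible let $u_{j+1}$ be the least vertex such that $C$ is immersed in $T(u_j,u_{j+1}]$. Let $P_C=\{u_1,u_2,\ldots\}$. Every interval $J$ has the following two properties.
\begin{enumerate}
\item[(P1)] If $J\cap P_C=\emptyset$, then $C$ is not immersed in $T[J]$.
\item[(P2)] $T[J]$ contains at least $|J\cap P_C|-1$ vertex-disjoint models of $C$.
\end{enumerate}

Let $Q_C=P_C\setminus Z_0$. For $i=1,\ldots,p$, we obtain $Z_i$ from $Z_{i-1}$ by adding $Q_C\cap J$ for every $C\in\Cc$ and every interval $J$ such that
\begin{equation}\label{eq:rule}
|Q_C\cap J|\leq K\cdot|Z_{i-1}\cap J|.
\end{equation}
Finally, put $Z=Z_p$.

\begin{lemma}\label{lem:marking}
The set $Z$ can be computed in polynomial time, and $|Z|\leq c_2k$ for a constant $c_2$.
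\end{lemma}
\begin{proof}
The sets $P_C$ are computed using Theorem~\ref{thm:test}, and the sets $Z_i$ by inspecting all intervals. Lemma~\ref{lem:cover} with $\alpha\equiv\eps$ and $\beta=\mu$ gives $\eps|Z_0|\leq2\mu([n])\leq4(c_1+1)k$. Applied to the two sides of~\eqref{eq:rule}, it shows that each $C$ contributes at most $2K|Z_{i-1}|$ new vertices to $Z_i$. So we can take $c_2=(1+2pK)^p\cdot4(c_1+1)/\eps$.
\end{proof}

\begin{definition}
A \emph{protrusion} is an interval $I=(x,y]$ such that $y\geq x+R$ and $[x,y]\subseteq[n]\setminus Z$.
\end{definition}

We need to bound the part of an optimal solution inside a protrusion both before and after the replacement. The next definition covers the two cases at once. In it, and in the lemma that follows, the sets $Z_i$, $P_C$, and $Q_C$ are always those computed for $T$.

\begin{definition}
Let $I=(x,y]$ be a protrusion. Let $T'$ be a semi-complete digraph with a layout of width at most $c$ and the associated weight $\mu'$, and let $I'=(x,y']$ be an interval of $T'$ with $y'\geq x+R$. We call $(T',I')$ a \emph{variant} of $(T,I)$ if
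\begin{enumerate}
\item[(V1)] $T'[1,x]=T[1,x]$, and $\mu'$ agrees with $\mu$ on $[1,x]$;
\item[(V2)] $T'[I']$ is isomorphic to a subdigraph of $T[I]$, and $\mu'(I')=0$; and
\item[(V3)] the vertex $y'$ and all vertices of $[1,x]\setminus Z_0$ are $\eps_0$-light in $T'$.
\end{enumerate}
\end{definition}

Note that $(T,I)$ is a variant of itself.

\begin{lemma}\label{lem:budget}
Let $(T',I')$ be a variant of $(T,I)$, and let $F$ be an optimal solution in $T'$ with $|F|\leq k$. Then at most $K$ arcs of $F$ have their head in $I'$.
\end{lemma}
\begin{proof}
Let $D=T'-F$ and $\Lambda=[1,x]\setminus Z_0$. By (V3) and Lemma~\ref{lem:local}, the interval $(z,z+R]$ is a bridge in $D$ for every $z\in\Lambda$. The states $\st_D(z)$ are nonempty subsets of $\Pp$, and they can only grow with $z$. Hence grouping the vertices of $\Lambda$ by their state gives at most $p$ nonempty \emph{phases} $\Lambda_1,\Lambda_2,\ldots$, which follow one another from left to right. We add the phase $\Lambda_0=\{0\}$.

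Let $f(z)$ be the number of arcs of $F$ with their head in $(z,y']$. We prove by induction on $i$ that
\begin{equation}\label{eq:induction}
f(z)\leq K_i\cdot\bigl(|Z_i\cap(z,x]|+1\bigr)\qquad\text{for every $z\in\Lambda_i$.}
\end{equation}
Since $x\in\Lambda$, the lemma follows by taking $z=x$.

As $\mu(1)\geq k$, none of the first $k$ vertices is $\eps$-light. So $x>k$ and $f(0)\leq k\leq|Z_0\cap(0,x]|$, which settles the case $i=0$. Let now $i\geq1$ and $z\in\Lambda_i$. Put $\rho=\st_D(z)$ and $\zeta=|Z_i\cap(z,x]|$. Below, \emph{critical} means critical for $\rho$.

\medskip\noindent\emph{Case 1: $P_C\cap(z,y]\subseteq Z_i$ for every critical $C$.}
We show that it is cheap to keep the state $\rho$ until the end of $I'$. Since $I$ avoids $Z_i$, it avoids $P_C$ for every critical $C$. By (P1) and (V2), no critical digraph is immersed in $T'[I']$.

Let $J=(z,y']$; it contains the bridge $(z,z+R]$. Let $S$ consist of the ordinary arcs of $T'[J]$ that cross the cut at $x$, or the cut at $u-1$ or at $u$ for some critical $C$ and $u\in P_C\cap(z,x]$. Then $|S|\leq c+2cp\zeta$. Remove $S$ and the exceptional arcs from $T'[J]$. A model of a critical $C$ in the remaining digraph would be strongly connected, so it could not cross any of these cuts. It would thus lie in $I'$, or in a subinterval of $(z,x]$ that avoids $P_C$. We have excluded the first option, and (P1) with (V1) excludes the second.

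By (V1), (V2), and~\eqref{eq:weight}, we have $\mu'(J)\leq\zeta$. Lemma~\ref{lem:bridge}(iii) now gives
\[f(z)\leq(c+2cp\zeta)+\zeta+2c+h\leq\kappa(\zeta+1)\leq K_i(\zeta+1).\]

\medskip\noindent\emph{Case 2: for some critical $C$, the set $P_C\cap(z,y]$ has an element outside $Z_i$.}
Let $u$ be the least such element; note that $u\in Q_C$. Let $a$ be the last element of $\Lambda_{i-1}$, and $b$ the first element of $\Lambda_i$. Since $u$ was not added to $Z_i$, the interval $(a,u]$ violates~\eqref{eq:rule}. Therefore
\begin{equation}\label{eq:unmarked}
K_{i-1}\cdot|Z_{i-1}\cap(a,u]|\leq|Q_C\cap(a,u]|.
\end{equation}

We bound the right-hand side in parts. All vertices strictly between $a$ and $b$ lie in $Z_0$, hence outside $Q_C$. The interval $[b,b+R]$ has $R+1$ vertices. The elements of $Q_C\cap(z,u]$ other than $u$ belong to $Z_i$, hence not to $I$, so $|Q_C\cap(z,u]|\leq\zeta+1$. For the remaining part we claim that
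\[|Q_C\cap(b+R,z]|\leq f(a)-f(z)+1.\]
This is clear if $z\leq b+R$. Otherwise, as $\st_D(b)=\rho$, Lemma~\ref{lem:bridge}(ii) gives
\[\rho\cdot\pi(D(b+R,z])\subseteq\pi(D[1,z])\subseteq\rho.\]
By Lemma~\ref{lem:critical}, $C$ is not immersed in $D(b+R,z]$. So by (P2) and (V1), at least $|P_C\cap(b+R,z]|-1$ arcs of $F$ lie inside $(b+R,z]$. They are all counted by $f(a)-f(z)$, which proves the claimed bound. Altogether,
\begin{equation}\label{eq:paid}
|Q_C\cap(a,u]|\leq f(a)-f(z)+\zeta+R+3.
\end{equation}

Since $u>z$, we have $|Z_{i-1}\cap(a,x]|\leq|Z_{i-1}\cap(a,u]|+\zeta$. The induction hypothesis for $a$, followed by~\eqref{eq:unmarked} and~\eqref{eq:paid}, yields
\begin{align*}
f(a)&\leq K_{i-1}\cdot|Z_{i-1}\cap(a,u]|+K_{i-1}(\zeta+1)\\
&\leq f(a)-f(z)+\zeta+R+3+K_{i-1}(\zeta+1).
\end{align*}
The term $f(a)$ cancels, and we obtain $f(z)\leq(K_{i-1}+R+3)(\zeta+1)\leq K_i(\zeta+1)$. This proves~\eqref{eq:induction}.
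\end{proof}

\section{Replacing protrusions}\label{sec:replacing}

The \emph{terminals} of a protrusion $I$ are its first $\ell_0$ vertices, its last $\ell_0$ vertices, and the vertices of $I$ joined to $[n]\setminus I$ by a backward arc. No exceptional arc has an endpoint in $I$, so there are at most $2\ell_0+2c$ terminals. Every other vertex of $I$ is joined to $[n]\setminus I$ by all forward arcs and by no backward arc.

Put $q=2\ell_0+6c+7h$.

\begin{definition}
Let $I$ be a protrusion with terminals $r_1<\dots<r_d$. The \emph{folio} of a spanning subdigraph $E$ of $T[I]$ is the set of isomorphism types of tuples $(G,v_1,\ldots,v_d)$ such that
\begin{itemize}
\item $G$ is a multidigraph with at most $q$ vertices and at most $q$ arcs, and $v_1,\ldots,v_d$ are distinct vertices of $G$; and
\item $G$ has a model in $E$ that maps $v_j$ to $r_j$ for every $j\in[d]$.
\end{itemize}
The \emph{signature} of $I$ consists of the number $d$ and the set
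\[\bigl\{\,(|S|,\ \text{folio of }T[I]-S)\ :\ S\subseteq A(T[I]),\ |S|\leq K\,\bigr\}.\]
\end{definition}

The number of possible signatures is at most some integer $\Sigma$ that is computable from $q$ and $K$ alone. In particular, $\Sigma$ does not depend on $\eps$. We can therefore fix
\[L=R+\Sigma\qquad\text{and}\qquad\eps=\min\Bigl(\frac{\eps_0}{2},\frac1{2L}\Bigr).\]

Let $I=(x,y]$ and $I'=(x,y']$ be protrusions with the same signature, where $y'<y\leq x+L$. Let $r_1<\dots<r_d$ and $r_1'<\dots<r_d'$ be their respective terminals, and let $O=[n]\setminus I$. We define a digraph $T'$ on the vertex set $O\cup I'$ as follows:
\begin{itemize}
\item $T'[O]=T[O]$ and $T'[I']=T[I']$;
\item each $r_j'$ has the same in-neighbors and out-neighbors in $O$ as $r_j$ has in $T$; and
\item each other vertex of $I'$ is joined to $O$ by all forward arcs and by no backward arc.
\end{itemize}
Then $T'$ is semi-complete, it is a tournament if $T$ is, and $|T'|<|T|$. We equip it with the inherited ordering and with the same exceptional arcs as $T$; these all lie in $T[O]$. We continue to call $r_1',\ldots,r_d'$ the terminals of $I'$.

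\begin{lemma}\label{lem:variant}
The pair $(T',I')$ is a variant of $(T,I)$.
\end{lemma}
\begin{proof}
The backward arcs between $I'$ and $O$ in $T'$ correspond bijectively to those between $I$ and $O$ in $T$, with the same endpoints in $O$. Hence a cut of $T'$ that does not split $I'$ is crossed by at most $c_0$ ordinary arcs. An ordinary arc crossing a cut that splits $I'$ either lies in $T[I']$, or crosses one of the two cuts bounding $I'$. So the width is at most $3c_0=c$.

The first and the last vertex of $T$ lie in $Z_0$, hence in $O$. Thus all vertices of $T'$ keep their weights, and (V1) and (V2) follow. For (V3), let $v$ be $y'$ or a vertex of $[1,x]\setminus Z_0$. Then $v$ is $\eps$-light in $T$. An interval $J'$ of $T'$ containing $v$ arises from an interval $J$ of $T$ by removing at most $L$ vertices, all of weight $0$. If $\mu(J)=0$, there is nothing to check. Otherwise $|J|\geq1/\eps\geq2L$, and hence $\mu'(J')=\mu(J)\leq\eps|J|\leq2\eps|J'|\leq\eps_0|J'|$.
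\end{proof}

\begin{lemma}\label{lem:replace}
The instances $(T,k)$ and $(T',k)$ are equivalent.
\end{lemma}
\begin{proof}
Let $(T_1,I_1)$ and $(T_2,I_2)$ be the pairs $(T,I)$ and $(T',I')$, in either order. Both are variants of $(T,I)$. Suppose that $T_1$ has an optimal solution $F_1$ with $|F_1|\leq k$, and let $D_1=T_1-F_1$. We construct a solution of the same size in $T_2$.

By Lemma~\ref{lem:budget}, the set $S_1=F_1\cap A(T_1[I_1])$ has at most $K$ arcs. Since the signatures are equal, there is a set $S_2\subseteq A(T_2[I_2])$ with $|S_2|=|S_1|$ such that $T_1[I_1]-S_1$ and $T_2[I_2]-S_2$ have the same folio.

Every arc of $F_1$ between $I_1$ and $O$ is incident with a terminal. For backward arcs this holds by construction. For forward arcs it follows from Lemma~\ref{lem:local}(ii), applied to $x$ and to the last vertex of $I_1$. Each such arc therefore has a counterpart in $T_2$, which joins the same vertex of $O$ with the corresponding terminal of $I_2$. Let $F_2$ consist of these counterparts, the set $S_2$, and the arcs of $F_1$ inside $O$. Then $|F_2|=|F_1|$.

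Suppose that $D_2=T_2-F_2$ contains a model of some $H\in\Hh$. By Lemmas~\ref{lem:local}(i) and~\ref{lem:bridge}(i), fewer than $h$ arcs of $D_1$ jump over $I_1$. As $D_1[O]=D_2[O]$, the same holds for $D_2$ and $I_2$. An exceptional arc crossing one of the two cuts bounding $I_2$ must jump over $I_2$, so each of these cuts is crossed by at most $c+h$ backward arcs of $D_2$. Along a path, forward and backward crossings of a cut alternate. Hence each of the two cuts is crossed by at most $2(c+h)+h$ arcs of the model, and the model uses at most $4c+6h$ arcs between $I_2$ and $O$. Call these arcs \emph{links}.

Define a multidigraph $G$ as follows. Its vertices are the terminals of $I_2$, the branch vertices in $I_2$, and the endpoints of links in $I_2$. For each path of the model and each of its maximal subpaths that lies inside $I_2$ and has at least one arc, $G$ has an arc with the same ends as this subpath. Then $G$ has at most $(2\ell_0+2c)+h+(4c+6h)=q$ vertices and at most $h+(4c+6h)\leq q$ arcs. So $G$, with the terminals distinguished, belongs to the folio of $D_2[I_2]$. Consequently, $G$ has a model $\psi$ in $D_1[I_1]$ that maps terminals to the corresponding terminals. Being injective, $\psi$ maps the other vertices of $G$ to non-terminals.

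Now keep the part of the model of $H$ that lies in $O$. Replace each vertex $v\in V(G)$ with $\psi(v)$, and each subpath inside $I_2$ with the path that $\psi$ assigns to the corresponding arc of $G$. Replace each link between $v\in I_2$ and $o\in O$ with the arc between $\psi(v)$ and $o$ that has the same direction. If $v$ is a terminal, this arc belongs to $D_1$ by the definition of $F_2$. If not, then the link is forward and $\psi(v)$ is not a terminal, so the arc belongs to $T_1$ and not to $F_1$. Distinct links give distinct arcs, and the branch vertices remain distinct, because $\psi$ is injective. We obtain arc-disjoint walks showing that $H$ is immersed in $D_1$, a contradiction. Hence $F_2$ is a solution.
\end{proof}

It remains to apply the replacement exhaustively.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the algorithm of Lemma~\ref{lem:layout}. Suppose first that it reports a no-instance. Fix a tournament $Y$ in which some $H\in\Hh$ is immersed; for instance, subdivide every arc of $H$ and complete the result to a tournament. We return $Y\Rightarrow\dots\Rightarrow Y$, with $k+1$ copies of $Y$, together with the parameter $k$. This is a no-instance with $\Oh(k)$ vertices and $\Oh(k)$ backward arcs.

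Otherwise we have a layout, and we compute the set $Z$ of Lemma~\ref{lem:marking}. Suppose that $n\geq(L+2)(c_2k+1)$. The set $[n]\setminus Z$ is a union of at most $c_2k+1$ intervals, so it contains an interval $[x,x+L]$. Among the $\Sigma+1$ protrusions $(x,y]$ with $x+R\leq y\leq x+L$, two have the same signature. All of them have constant size, so we can find such a pair by brute force. By Lemma~\ref{lem:replace}, the replacement gives an equivalent instance $(T',k)$ with fewer vertices, and $T'$ is a tournament if $T$ is. We then restart the algorithm on $(T',k)$.

Each round takes polynomial time and removes a vertex. So in polynomial time we either detect a no-instance, or reach an equivalent instance with $n<(L+2)(c_2k+1)$ vertices, which we return. Its layout has at most $c_0n+c_1k=\Oh(k)$ backward arcs. To encode it with $\Oh(k\log k)$ bits, we list these arcs and record for each whether the opposite arc is present.
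\end{proof}

\end{document}
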